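\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{On the Differentials in the May Spectral Sequence at the Prime 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the strong form of a conjecture of Lin on the May spectral sequence with $h_0$ inverted: it is the tensor product of $\bF_2[h_0^{\pm1}]$ with the spectral sequence of a filtered cobar resolution.
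Above the line of slope one, this describes every page of the May spectral sequence itself.
We classify all Hopf algebras with the same associated graded Hopf algebra as the Steenrod algebra.
We deduce that, among the spectral sequences of these Hopf algebras, the Adams vanishing theorem determines every May differential.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Computations with the Adams spectral sequence begin with the cohomology of the Steenrod algebra $\sA$.
The classical tool for finding this cohomology is May's spectral sequence \cite{May64}
$$E_2=H^*(E^0\sA)\Longrightarrow \Ext_{\sA}(\bF_2,\bF_2).$$
Its $E_2$ page is the homology of a small and explicit differential algebra
$$X=\bF_2[R_{ij}:0\le i<j],\qquad dR_{ij}=\sum_{i<l<j}R_{il}R_{lj}.$$
No comparable formula is known for the later differentials.
In practice they are found by indirect arguments, such as the squaring operations of Nakamura \cite{Nakamura}.

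One of these arguments goes back to May and Tangora \cite{Tangora}.
The $E_2$ page contains many infinite $h_0$-towers, and by the Adams vanishing theorem \cite{Adams} none of those in positive stems can survive.
Lin \cite[\S4.4]{Lin} made this systematic by inverting $h_0$.
Write $h_i=[R_{i,i+1}]$ and $b_{ij}=[R_{ij}^2]$, and let $X[m,\infty]$ be the subalgebra of $X$ on the $R_{ij}$ with $i\ge m$.
Lin showed that
\begin{equation}\label{eq:LinE2}
h_0^{-1}E_2=\bF_2[h_0^{\pm1}]\otimes\bF_2[b_{0j}/h_0^2:j\ge2]\otimes HX[2,\infty].
\end{equation}
He conjectured that the last two factors form the $E_2$ page of a sub-spectral sequence, which splits off a factor $\bF_2[h_0^{\pm1}]$ on every page.
He also filtered the cobar resolution of $\bF_2$ so as to obtain a spectral sequence $\bar E_r$ with that $E_2$ page.
The strong form of his conjecture says that $\bar E_r$ is the sub-spectral sequence.
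We prove both forms.

\begin{theorem}[Theorem \ref{thm:main} and Corollary \ref{cor:Lin}]\label{thm:A}
There is a map of multiplicative spectral sequences
$$\Phi:E_r\longrightarrow \bar E_r\otimes\bF_2[h_0],\qquad r\ge2,$$
which is an isomorphism after inverting $h_0$.
Without any localization, it is an isomorphism on every page in the range $s>t-s$.
\end{theorem}

Here is the difficulty.
Let the \emph{Cartan degree} of a monomial in $X$ be its number of factors $R_{0j}$.
The conjecture asks that all differentials preserve this degree after inverting $h_0$.
Before localization they do not, as $d_2b_{02}=h_1^3+h_0^2h_2$ shows, and the cobar complex has no such grading.
For $d_2$ one can inspect the known formulas.
For the higher differentials we need an argument at the level of cochains.

Our second result says how much information the vanishing theorem contains.
In Definition \ref{def:A} we attach a Hopf algebra $\sA^\ep$ to each sequence $\ep=(\ep_0,\ep_1,\dots)$ of scalars.
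The Steenrod algebra corresponds to $(1,1,1,\dots)$, and the $\mathbb C$-motivic Steenrod algebra to $(\tau,1,1,\dots)$.

\begin{theorem}[Theorems \ref{thm:class} and \ref{thm:rigid}]\label{thm:B}
Let $B$ be a connected graded Hopf algebra of finite type over $\bF_2$, not assumed cocommutative, with $E^0B\cong E^0\sA$.
Then $B\cong\sA^\ep$ for a unique sequence $\ep$ in $\bF_2$.
If $H^{s,t}(B)=0$ for $0<t-s<2s-3$, then $B\cong \sA$, and hence all differentials in the May spectral sequence of $B$ are the classical ones.
\end{theorem}

The two theorems fit together.
We prove Theorem \ref{thm:A} for every $\ep$, and it shows that the localized spectral sequence does not depend on $\ep_0$.
On the other hand it determines $\ep_1,\ep_2,\dots$ (Corollary \ref{cor:towers}).
So the method of $h_0$-towers loses exactly one parameter, the motivic one, and the relation $h_1^4=0$ recovers it.

The proof of Theorem \ref{thm:A} starts from the familiar change of rings argument for restriction to the subalgebra generated by $Sq^1$.
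Localizations of Ext groups have long been studied by change of rings; see Miller \cite{Miller} and Andrews and Miller \cite{AM}.
The new ingredient is a filtration on the coefficients for which that argument works on every page.
The spectral sequence $\bar E_r$ and the description \eqref{eq:LinE2} are due to Lin.
The parameter $\ep_0$ is familiar from the work of Dugger and Isaksen \cite{DI}.

We should be clear about what is not achieved here.
We do not treat the conjectures of May and Lin on the generators and relations of $E_2$, which are the main subject of \cite{Lin}.
We also do not obtain a closed formula for all differentials: Theorem \ref{thm:B} is a uniqueness theorem, not an algorithm.

\section{A Family of May Spectral Sequences}
This section introduces the Hopf algebras $\sA^\ep$ and fixes our conventions for their spectral sequences.
We work over a commutative $\bF_2$-algebra $k$ concentrated in degree zero.

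\subsection{The Hopf algebras $\sA^\ep$}
\begin{definition}\label{def:A}
Let $\ep=(\ep_0,\ep_1,\dots)$ be a sequence in $k$.
Put $\ep_{ij}=\ep_i\ep_{i+1}\cdots\ep_{j-1}$, so that $\ep_{ii}=1$.
We define
$$\sA^\ep_*=k[x_{ij}:0\le i<j]/(x_{ij}^2=\ep_{ij}x_{i+1,j+1}),\qquad |x_{ij}|=2^j-2^i.$$
With the convention $x_{ii}=1$, the coproduct is
\begin{equation}\label{eq:coprod}
\Delta x_{ij}=\sum_{l=i}^{j}x_{lj}\otimes x_{il}.
\end{equation}
The dual Hopf algebra is denoted by $\sA^\ep$.
We write $\sP^\ep_*\subset\sA^\ep_*$ for the Hopf subalgebra generated by the $x_{ij}$ with $i\ge1$.
\end{definition}

The coproduct respects the relations because $\ep_{il}\ep_{lj}=\ep_{ij}$.
The relations have pairwise coprime leading terms $x_{ij}^2$, so the square free monomials form a basis.
Note that $\sP^\ep_*$ does not depend on $\ep_0$.

\begin{example}\label{ex:three}
If $k=\bF_2$ and all $\ep_i=1$, then $x_{ij}=\xi_{j-i}^{2^i}$ identifies $\sA^\ep_*$ with the dual Steenrod algebra $\sA_*$.
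If all $\ep_i=0$, then $\sA^\ep$ is May's associated graded Hopf algebra $E^0\sA$ for the powers of the augmentation ideal \cite{May64}.
If $k=\bF_2[\tau]$ and $\ep=(\tau,1,1,\dots)$, we obtain the dual $\mathbb C$-motivic Steenrod algebra \cite{DI}, with $x_{0j}=\tau_{j-1}$ and $x_{ij}=\xi_{j-i}^{2^{i-1}}$ for $i\ge1$.
\end{example}

\begin{definition}
We assign two weights to the generators,
$$\mu(x_{ij})=j-i,\qquad w(x_{ij})=2(j-i)-1,$$
and extend them additively to monomials and to tensors of monomials.
Each weight defines an increasing filtration of Hopf algebras on $\sA^\ep_*$.
\end{definition}

The associated graded Hopf algebra for $\mu$ is the one with $\ep=0$.
Its dual is generated in weight one.
Hence the filtration by $\mu$ is May's filtration, dual to the powers of the augmentation ideal.
The filtration by $w$ is that of Ravenel \cite[\S3.2]{Ravenel}.
Its associated graded Hopf algebra is exterior on primitive generators $x_{ij}$.

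\subsection{The filtered cobar complex}\label{sec:cobar}
Let $\Gamma$ be a commutative Hopf algebra and $N$ a commutative left comodule algebra.
The cobar complex $C(\Gamma;N)$, with $C^s=\bar\Gamma^{\otimes s}\otimes N$, is a differential graded algebra which is natural in the pair $(\Gamma,N)$ \cite[A1.2]{Ravenel}.
We omit $N$ when $N=k$.
We write $s$ for the cohomological degree and $t$ for the internal degree.

All our pairs will be filtered by a weight $w$ with the following properties.
\begin{enumerate}
\item $\gr\Gamma$ is an exterior algebra on primitive generators of odd weight.
\item $\gr N$ is a free $k$-module in even weights with trivial coaction.
\end{enumerate}
Then $C(\Gamma;N)$ has a multiplicative spectral sequence, which converges because the filtration is finite for each $t$.
Its $E_1$ page is $\gr N$ tensored with a polynomial algebra on the classes of the generators of $\gr\Gamma$.
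In particular all pages from $E_1$ on are commutative.
On $E_1$ we have $w\equiv s\pmod 2$, so a nonzero differential lowers $w$ by an odd number.
\emph{We number the pages so that $d_r$ lowers $w$ by $2r-1$.}

We write $E_r(\ep)$ for the spectral sequence of $C(\sA^\ep_*)$.
From \eqref{eq:coprod} we get $E_1(\ep)=X$, now formed over $k$, where $R_{ij}$ is the class of $[x_{ij}]$.
The next lemma is well known, and it explains our numbering; compare \cite[\S3.1]{Lin}.

\begin{lemma}
For $r\ge2$, the spectral sequence $E_r(\ep)$ is the May spectral sequence of $\sA^\ep$ in May's numbering.
\end{lemma}
\begin{proof}
Filter $C(\sA^\ep_*)$ by $2\mu-s$, and number the pages as above.
This gives May's spectral sequence, whose $E_1$ page is the cobar complex of the Hopf algebra with $\ep=0$.
A monomial in $C^s$ has at least $s$ factors $x_{ij}$, so $w\le2\mu-s$.
Hence the identity induces a map to $E_r(\ep)$, and on $E_1$ this map does not depend on $\ep$.

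It remains to check that it is an isomorphism on $E_2$, and for this we may take $\ep=0$.
Then the complex is graded by $\mu$, and $w=2\mu-s$ on $X$.
So both spectral sequences collapse at $E_2$, with a single filtration quotient for each $(s,\mu)$.
They have the same abutment, which proves the claim.
\end{proof}

\section{The Localization at $h_0$}
Our aim in this section is to construct the map $\Phi$.
We will embed both of the cobar complexes to be compared in a third one.

\subsection{Lin's spectral sequence}
\begin{definition}
Let $M=k[z_1,z_2,\dots]$ with $|z_j|=2^{j+1}-2$ and $w(z_j)=2j$, and put $z_0=1$.
We make $M$ a comodule algebra over $\sP^\ep_*$ by
\begin{equation}\label{eq:z}
\psi(z_j)=\sum_{l=0}^{j}x_{l+1,j+1}\otimes z_l.
\end{equation}
Let $\bar E_r(\ep)$ be the spectral sequence of $C(\sP^\ep_*;M)$.
\end{definition}

By construction $\bar E_r(\ep)$ does not depend on $\ep_0$.
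Its $E_1$ page is the differential algebra
$$W=X[1,\infty]\otimes k[z_1,z_2,\dots],\qquad d_1z_j=\sum_{l=0}^{j-1}R_{l+1,j+1}z_l.$$
We may replace the generator $R_{1,j+1}$ by $d_1z_j$.
This writes $W$ as the tensor product of $X[2,\infty]$ and the complexes $k[z_j,d_1z_j]$.
So we recover Lin's calculation
\begin{equation}\label{eq:barE2}
\bar E_2(\ep)=k[z_1^2,z_2^2,\dots]\otimes HX[2,\infty].
\end{equation}

Suppose that $k=\bF_2$ and that $\ep_i=1$ for $i\ge1$.
Then $\sP^\ep_*$ is a copy of $\sA_*$ with degrees doubled, and $z_j\mapsto x_{1,j+1}$ identifies $M$ with $\sP^\ep_*$.
So $C(\sP^\ep_*;M)$ is the cobar resolution of $\bF_2$, and $w$ is the weight used in \cite[\S4.4]{Lin}.
In this case we write $\bar E_r$.
It is Lin's spectral sequence with $t$ doubled, and $\bar E_\infty=\bF_2$.

\subsection{An intermediate complex}
\begin{definition}
Let $\Gamma=\sA^\ep_*\otimes k[\theta]/(\theta^2)$, where $\theta$ is primitive and $|\theta|=w(\theta)=1$.
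Let
$$K=M[\eta_1,\eta_2,\dots]/(\eta_j^2=\ep_{0j}z_j),\qquad |\eta_j|=2^j-1,\quad w(\eta_j)=2j,$$
and put $\eta_0=1$.
We define $\psi:K\to\Gamma\otimes K$ by \eqref{eq:z} and
\begin{equation}\label{eq:eta}
\psi(\eta_j)=\sum_{l=0}^{j}x_{lj}\otimes\eta_l+\sum_{l=1}^{j}x_{lj}\theta\otimes z_{l-1}.
\end{equation}
\end{definition}

\begin{remark}
For the Steenrod algebra, $K$ is $\sA_*$ itself, with $\eta_j=\xi_j$ and $z_j=\xi_j^2$.
Formula \eqref{eq:eta} combines the left coaction of $\sA_*$ with the right coaction dual to $Sq^1$.
What matters is the filtration: $\xi_j$ and $\xi_j^2$ have the same weight, while higher powers of $\xi_j^2$ are weighted additively.
\end{remark}

\begin{lemma}\label{lem:K}
The map $\psi$ makes $K$ a filtered comodule algebra over $\Gamma$, and $(\Gamma,K)$ has the properties in Section \ref{sec:cobar}.
Its $E_1$ page is
$$Y=X\otimes k[h]\otimes k[z_j:j\ge1]\otimes k[\eta_j:j\ge1]/(\eta_j^2),$$
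where $h$ is the class of $[\theta]$.
The differential is the one already given on $X$ and on the $z_j$, together with $d_1h=0$ and
\begin{equation}\label{eq:deta}
d_1\eta_j=R_{0j}+hz_{j-1}+\sum_{l=1}^{j-1}R_{lj}\eta_l.
\end{equation}
\end{lemma}
\begin{proof}
Since $\theta^2=0$, we have
$$\psi(\eta_j)^2=\sum_{l=0}^j\ep_{lj}x_{l+1,j+1}\otimes\ep_{0l}z_l=\ep_{0j}\psi(z_j).$$
So $\psi$ is a well defined map of algebras, and it is clearly counital.
It is coassociative on $z_j$ by \eqref{eq:coprod}.
Both $(\Delta\otimes1)\psi(\eta_j)$ and $(1\otimes\psi)\psi(\eta_j)$ are equal to
$$\sum_{0\le l\le m\le j}x_{mj}\otimes x_{lm}\otimes\eta_l
+\sum_{1\le l\le m\le j}(x_{mj}\theta\otimes x_{lm}+x_{mj}\otimes x_{lm}\theta)\otimes z_{l-1}.$$

The algebra $K$ is free over $M$ on the square free monomials in the $\eta_j$.
Since $w(z_j)<2w(\eta_j)$, the algebra $\gr K$ is polynomial on the $z_j$ and exterior on the $\eta_j$.

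In \eqref{eq:eta}, the term $1\otimes\eta_j$ has weight $2j$.
The terms $x_{lj}\otimes\eta_l$ with $l<j$ and the term $\theta\otimes z_{j-1}$ have weight $2j-1$.
The remaining terms have weight $2j-2$.
In \eqref{eq:z}, every term except $1\otimes z_j$ has weight $2j-1$.
Hence $\psi$ is filtered and is trivial on $\gr K$, and the terms of weight $2j-1$ give $d_1$.
\end{proof}

There are two filtered chain maps
$$C(\sA^\ep_*)\xrightarrow{\ \alpha\ }C(\Gamma;K)\xleftarrow{\ \beta\ }C(\sP^\ep_*;M)\otimes k[h].$$
The map $\alpha$ is the inclusion.
The map $\beta$ sends $c\otimes h^n$ to the product of $c$ with the cocycle $[\theta|\cdots|\theta]$ of length $n$.
On $E_1$ pages they are the inclusions of differential algebras $X\subset Y\supset W[h]$.
Therefore both induce maps of algebras on all later pages.

\begin{proposition}\label{prop:beta}
The map $\beta$ induces an isomorphism on $E_r$ for $r\ge2$.
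On $E_2$ its inverse is induced by the map of algebras $\pi:Y\to W[h]$ which is the identity on $W[h]$ and satisfies
$$\pi(\eta_j)=0,\qquad \pi(R_{0j})=hz_{j-1}.$$
\end{proposition}
\begin{proof}
By \eqref{eq:deta} we may replace the polynomial generator $R_{0j}$ of $Y$ by $e_j=d_1\eta_j$.
As a differential algebra, we then have
$$Y=W[h]\otimes\bigotimes_{j\ge1}k[\eta_j,e_j]/(\eta_j^2).$$
Each factor $k[\eta_j,e_j]/(\eta_j^2)$ is a Koszul complex with homology $k$.
Thus $W[h]\subset Y$ is a homology isomorphism.
The projection which kills all $\eta_j$ and $e_j$ is a chain map left inverse to this inclusion.
By \eqref{eq:deta} this projection is $\pi$.
\end{proof}

\subsection{The comparison theorem}
\begin{definition}
For $r\ge2$ let $\Phi=\beta_*^{-1}\alpha_*:E_r(\ep)\to\bar E_r(\ep)[h]$.
\end{definition}

This is a map of multiplicative spectral sequences, and $d_rh=0$ in the target.
The class $h_0$ is a permanent cycle and localization is exact, so $h_0^{-1}E_r(\ep)$ is again a spectral sequence.

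\begin{theorem}\label{thm:main}
The map $\Phi$ has the following properties.
\begin{enumerate}
\item On $E_2$ it is induced by the map $X\to W[h]$ which fixes $X[1,\infty]$ and sends $R_{0j}$ to $hz_{j-1}$. In particular $\Phi(h_0)=h$.
\item For every $r\ge2$ it induces an isomorphism
$$h_0^{-1}E_r(\ep)\cong\bar E_r(\ep)\otimes k[h^{\pm1}].$$
\item For every $r\ge2$, both $\Phi$ and the localization $E_r(\ep)\to h_0^{-1}E_r(\ep)$ are isomorphisms in the range $s>t-s$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Proposition \ref{prop:beta}.

The map in (1) induces an isomorphism of differential algebras
$$X[R_{01}^{-1}]\cong W[h^{\pm1}],$$
whose inverse sends $h$ to $R_{01}$ and $z_j$ to $R_{0,j+1}/R_{01}$.
This gives (2) for $r=2$, and hence for all $r$.

For (3), note that $X\to W[h]$ is injective.
Its cokernel has a basis of monomials $h^a z^IR^J$ with $R^J\in X[1,\infty]$ and $a<|I|$.
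Here $|I|$ and $|J|$ are the numbers of factors.
Each $z_j$ has stem at least $2$, and each $R_{ij}$ with $i\ge1$ has stem at least $1$.
So such a monomial satisfies
$$s=a+|J|\le 2|I|+|J|-2\le (t-s)-2.$$
Fix $t$, and let $s_0$ be the least integer with $2s_0\ge t-1$.
The cokernel vanishes for $s\ge s_0$.
Therefore on $E_2$ the map $\Phi$ is surjective for $s=s_0$ and bijective for $s>s_0$.

This property passes from each page to the next, because $d_r$ preserves $t$ and raises $s$ by one.
Indeed, $\Phi$ is surjective on cycles for $s\ge s_0$, and it is bijective on both cycles and boundaries for $s>s_0$.
The condition $s>s_0$ is the same as $s>t-s$.

Finally, $W$ vanishes for $s>t-s$.
So the negative powers of $h$ contribute nothing to $\bar E_r(\ep)[h^{\pm1}]$ in this range, and the assertion about the localization follows from (2).
\end{proof}

The range in (3) is sharp: $h_1^s$ is nonzero in $E_2$, lies on the line $s=t-s$, and is killed by $h_0$.

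\subsection{Consequences}
For the Steenrod algebra we write $E_r$ for $E_r(\ep)$.

\begin{corollary}[Lin's conjecture]\label{cor:Lin}
The subalgebra
$$\bF_2[b_{0j}/h_0^2:j\ge2]\otimes HX[2,\infty]\subset h_0^{-1}E_2$$
is the $E_2$ page of a sub-spectral sequence of $h_0^{-1}E_r$.
This sub-spectral sequence is isomorphic to $\bar E_r$, and $h_0^{-1}E_r$ is its tensor product with $\bF_2[h_0^{\pm1}]$.
In particular every page of $h_0^{-1}E_r$ is graded by the Cartan degree, and every differential preserves this degree.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main}(1), $\Phi$ fixes $HX[2,\infty]$, sends $b_{0j}/h_0^2$ to $z_{j-1}^2$, and turns the Cartan degree into the exponent of $h$.
Now apply \eqref{eq:barE2} and Theorem \ref{thm:main}(2).
\end{proof}

\begin{remark}\label{rem:Sq0}
Lin considers two comparison maps out of the May spectral sequence.
One is $(Sq^0)^2$ followed by localization.
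The other is $Sq^0$ followed by the map from the cobar complex to the cobar resolution.
They correspond under $\Phi$.
Indeed, $Sq^0$ identifies $C(\sA_*)$ with $C(\sP^\ep_*)$, and $\alpha$ and $\beta$ agree on this subcomplex.

These maps are injective on $E_2$ but not on later pages.
They send $h_0^4$ to $h_2^4=d_2(h_2b_{13})$.
\end{remark}

\begin{example}\label{ex:powers}
In $\bar E_r$ some differentials can be read directly from the coaction.
For $m=2^n\ge2$, the coboundary of $z_j^m$ is $\sum_{l<j}[x_{l+1+n,\,j+1+n}]z_l^m$.
The unique term of largest weight is the one with $l=j-1$, and its weight is $w(z_j^m)-(2m-1)$.
Hence in the localized May spectral sequence
$$d_m(b_{0j}^{m/2})=h_{j+n-1}b_{0,j-1}^{m/2},\qquad j\ge2,$$
where $b_{01}=h_0^2$.
These are the localizations of the differentials given by Nakamura's squaring operations \cite{Nakamura}.
\end{example}

\begin{corollary}
After inverting $h_0$, the $\mathbb C$-motivic May spectral sequence is the classical one tensored with $\bF_2[\tau]$.
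No page has $\tau$-torsion in the range $s>t-s$.
\end{corollary}
\begin{proof}
For $k=\bF_2[\tau]$ and $\ep=(\tau,1,1,\dots)$ we have $\bar E_r(\ep)=\bar E_r\otimes\bF_2[\tau]$.
Apply Theorem \ref{thm:main}.
\end{proof}

\section{The Hopf Algebras with a Given $E^0$}
In this section we show that the $\sA^\ep$ exhaust the Hopf algebras with associated graded Hopf algebra $E^0\sA$.
We then identify the Steenrod algebra among them.
From now on $k=\bF_2$.

\subsection{The classification}
Let $B$ be a connected graded Hopf algebra of finite type with augmentation ideal $I$.
We assume that $E^0B=\bigoplus I^n/I^{n+1}$ is isomorphic to $E^0\sA$ as a bigraded Hopf algebra.
The dual $B_*$ has the increasing filtration $F_n=(I^{n+1})^\perp$.
By Example \ref{ex:three}, $\gr B_*$ is exterior on generators $x_{ij}$ of degree $2^j-2^i$ and weight $\mu=j-i$, with coproduct \eqref{eq:coprod}.

The primitives of $B_*$ are the elements of positive degree in $F_1$.
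So there is exactly one nonzero primitive in each degree $2^i$, and there are none in other degrees.

\begin{lemma}\label{lem:lift}
Each $x_{ij}$ has a unique lift to $F_{j-i}$, and the lifts satisfy \eqref{eq:coprod} in $B_*$.
\end{lemma}
\begin{proof}
Let $\sigma(t)$ be the number of ones in the binary expansion of $t$.
This function is subadditive, and $\sigma(|x_{ij}|)=\mu(x_{ij})$.
So any monomial or tensor of monomials of degree $t$ has weight at least $\sigma(t)$.
Hence both $F_{j-i-1}B_*$ and $F_{j-i-1}(B_*\otimes B_*)$ vanish in degree $2^j-2^i$.
This gives the two assertions.
\end{proof}

We use the same names for the lifts.
They generate $B_*$ as an algebra.

\begin{proposition}\label{prop:comm}
The algebra $B_*$ is commutative.
\end{proposition}
\begin{proof}
Define the length of a commutator $[x_{ab},x_{cd}]$ to be $(b-a)+(d-c)$.
Suppose that some commutator is nonzero, and let $\ell$ be the least length of one.

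We first determine the nonzero commutators of length $\ell$.
By \eqref{eq:coprod},
$$\Delta[x_{ab},x_{cd}]=\sum_{l,m}\left(x_{lb}x_{md}\otimes x_{al}x_{cm}+x_{md}x_{lb}\otimes x_{cm}x_{al}\right).$$
By minimality, the summands vanish unless $(l,m)$ is $(a,c)$ or $(b,d)$.
So a nonzero commutator of length $\ell$ is primitive.
It is therefore $x_{e,e+1}$ for some $e$, and
$$(2^b-2^a)+(2^d-2^c)=2^e.$$
If $a<c$, the left side is an odd multiple of $2^a$ larger than $2^a$, which is impossible.
By symmetry $a=c$.
We may then assume that $b<d$, and the equation $2^b+2^d=2^{a+1}+2^e$ forces $b=a+1$ and $d=e$.

Thus for some $a$ and $e\ge a+2$ with $\ell=e-a+1$, the primitive $u=x_{a,a+1}$ satisfies
$$[u,x_{ae}]=x_{e,e+1}.$$
Consider $v=[u,x_{a,e+1}]$.
Its reduced coproduct is
$$\bar\Delta v=\sum_{l=a+1}^{e}\left([u,x_{l,e+1}]\otimes x_{al}+x_{l,e+1}\otimes[u,x_{al}]\right).$$
The commutators $[u,x_{l,e+1}]$ have length at most $\ell$, and their two entries have different first indices.
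So they vanish by the previous paragraph.
The commutators $[u,x_{al}]$ with $l<e$ vanish by minimality.
Hence
$$\bar\Delta v=x_{e,e+1}\otimes x_{e,e+1}.$$

It follows that $v$ annihilates $I^3$ but is not primitive.
So $v$ gives a nonzero element of $F_2/F_1$ in degree $2^{e+1}$.
But $F_2/F_1$ is spanned by the $x_{i,i+2}$ and the products $x_{i,i+1}x_{j,j+1}$ with $i\ne j$.
None of these has degree a power of two.
This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:class}
There is a unique sequence $\ep$ in $\bF_2$ such that $B\cong\sA^\ep$ as graded Hopf algebras.
\end{theorem}
\begin{proof}
The element $x_{i,i+1}^2$ is primitive, so it equals $\ep_ix_{i+1,i+2}$ for a unique $\ep_i\in\bF_2$.
Since $x_{i,i+1}$ is the only nonzero primitive in its degree, $\ep$ is an invariant of $B$.

We show that $x_{ij}^2=\ep_{ij}x_{i+1,j+1}$ by induction on $j-i$.
Let $j-i\ge2$.
By Lemma \ref{lem:lift}, Proposition \ref{prop:comm} and the induction hypothesis,
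$$\bar\Delta(x_{ij}^2)=\sum_{i<l<j}x_{lj}^2\otimes x_{il}^2=\ep_{ij}\,\bar\Delta(x_{i+1,j+1}).$$
So $x_{ij}^2-\ep_{ij}x_{i+1,j+1}$ is primitive.
Its degree is not a power of two, so it is zero.

We obtain a filtered map of Hopf algebras $\sA^\ep_*\to B_*$.
It is an isomorphism on associated graded objects, and hence an isomorphism.
\end{proof}

\subsection{The role of the vanishing theorem}
We use the Adams vanishing theorem \cite{Adams} in the form
$$\Ext^{s,t}_{\sA}(\bF_2,\bF_2)=0\quad\text{for }0<t-s<2s-3.$$
For $B$ as above, let $h_i\in H^{1,2^i}(B)$ be the class of $[x_{i,i+1}]$.

\begin{theorem}\label{thm:rigid}
The following are equivalent.
\begin{enumerate}
\item $B\cong\sA$ as graded Hopf algebras.
\item $H^{s,t}(B)=0$ for $0<t-s<2s-3$.
\item In $H^*(B)$, the class $h_1$ is nilpotent and each $h_n$ with $n\ge2$ is killed by a power of $h_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
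The implication from (1) to (2) is Adams' theorem.
Condition (2) gives $h_1^4=0$ and $h_0^ah_n=0$ for large $a$, so it implies (3).

For the remaining implication, write $B=\sA^\ep$ by Theorem \ref{thm:class}, and suppose that $\ep_m=0$ for some $m$.
If $m=0$, let $\Lambda$ be the exterior Hopf algebra on the primitive $x_{12}$.
If $m\ge1$, let $\Lambda$ be the exterior Hopf algebra on the primitives $x_{01}$ and $x_{m+1,m+2}$.

Sending all other generators to zero defines a map of Hopf algebras $\sA^\ep_*\to\Lambda$.
It respects the relations because the only relation with a retained generator on its right side has coefficient $\ep_m=0$.
It respects \eqref{eq:coprod} because no term $x_{lj}\otimes x_{il}$ with $i<l<j$ has both factors retained.

The cohomology of $\Lambda$ is $\bF_2[h_1]$ in the first case and $\bF_2[h_0,h_{m+1}]$ in the second.
So (3) fails in either case.
Hence (3) implies that all $\ep_i=1$.
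\end{proof}

Finally we determine exactly what is visible after inverting $h_0$.
All the spectral sequences $h_0^{-1}E_r(\ep)$ have the same $E_2$ page $h_0^{-1}HX$, so it makes sense to ask whether two of them have the same differentials.

\begin{corollary}\label{cor:towers}
The spectral sequences $h_0^{-1}E_r(\ep)$ and $h_0^{-1}E_r(\ep')$ have the same differentials for all $r$ if and only if $\ep_i=\ep'_i$ for all $i\ge1$.
This happens as soon as they have the same $d_2$.
Moreover, $h_0^{-1}H^*(\sA^\ep)=\bF_2[h_0^{\pm1}]$ if and only if $\ep_i=1$ for all $i\ge1$.
\end{corollary}
\begin{proof}
If $\ep_i=\ep'_i$ for $i\ge1$, then $\bar E_r(\ep)=\bar E_r(\ep')$.
On $E_2$ the map $\Phi$ does not depend on the parameters, so the differentials agree by Theorem \ref{thm:main}.

Conversely, squaring \eqref{eq:z} as in Example \ref{ex:powers} gives
$$d_2(z_j^2)=\ep_j\,h_{j+1}z_{j-1}^2,\qquad j\ge1.$$
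By \eqref{eq:barE2} the class $h_{j+1}z_{j-1}^2$ is nonzero.
So $d_2$ determines $\ep_j$ for all $j\ge1$.

If $\ep_i=1$ for all $i\ge1$, then $\bar E_\infty(\ep)=\bF_2$.
By Theorem \ref{thm:main}(3), the part of $H^*(\sA^\ep)$ with $s>t-s$ is then spanned by the positive powers of $h_0$.
Hence the localization is $\bF_2[h_0^{\pm1}]$.
If instead $\ep_m=0$ for some $m\ge1$, then $h_{m+1}$ is nonzero in the localization by the proof of Theorem \ref{thm:rigid}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Adams}
J.~F. Adams, \emph{A periodicity theorem in homological algebra}, Proc. Cambridge Philos. Soc. \textbf{62} (1966), 365--377.

\bibitem{AM}
M.~Andrews and H.~Miller, \emph{Inverting the Hopf map}, J. Topol. \textbf{10} (2017), 1145--1168.

\bibitem{DI}
D.~Dugger and D.~C. Isaksen, \emph{The motivic Adams spectral sequence}, Geom. Topol. \textbf{14} (2010), 967--1014.

\bibitem{Lin}
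W.~Lin, \emph{On the May spectral sequence at the prime 2}, arXiv:2010.14754.

\bibitem{May64}
J.~P. May, \emph{The cohomology of restricted Lie algebras and of Hopf algebras; application to the Steenrod algebra}, Ph.D. thesis, Princeton University, 1964.

\bibitem{Miller}
H.~R. Miller, \emph{A localization theorem in homological algebra}, Math. Proc. Cambridge Philos. Soc. \textbf{84} (1978), 73--84.

\bibitem{Nakamura}
O.~Nakamura, \emph{On the squaring operations in the May spectral sequence}, Mem. Fac. Sci. Kyushu Univ. Ser. A \textbf{26} (1972), 293--308.

\bibitem{Ravenel}
D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

\bibitem{Tangora}
M.~C. Tangora, \emph{On the cohomology of the Steenrod algebra}, Math. Z. \textbf{116} (1970), 18--64.
\end{thebibliography}

\end{document}
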